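# Non-BPS Attractor Flows in $st^2$ Black Holes with Arbitrarily Placed Centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the non-BPS $Z\neq0$ attractor flow of the $st^2$ model to a non-BPS black hole interacting with any number of D4–D2–D0 black holes at arbitrary points of space. The fields are obtained in closed algebraic form by solving the almost-BPS equations on Taub–NUT space, whose explicit solution was known for centres on a line. The main step is the evaluation of a four-point Poisson integral as a sum over the edges of a tetrahedron. We also derive the bubble equations, horizon areas, mass and angular momentum. For every arrangement of the centres we prove that there are solutions without closed timelike curves.

## I. Introduction

The scalars of an extremal black hole flow towards horizon values controlled by its charges [2]. For the $st^2$ model of $\mathcal N=2$, $d=4$ supergravity, Roychowdhury [1] worked out the three classes of radial flows, following the $stu$ analyses of [3]. Those flows have one centre and are spherically symmetric.

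In the BPS class, and hence in the non-BPS $Z=0$ class related to it by a sign flip, these restrictions are easily removed. Harmonic functions give explicit solutions for any arrangement of centres [4].

The non-BPS $Z\neq0$ class is harder. Its flow belongs to the *almost-BPS* system of Goldstein and Katmadas [5], whose two-centre solution was found in [6]. Bena, Giusto, Ruef and Warner [7] solved this system for one non-BPS black hole and any number of D4–D2–D0 centres, **all on one axis**. They left the non-collinear case, "tilted" black rings in five dimensions, as an open problem.

The later explicit solutions of [8, 9] are also axisymmetric. Ref. [10] considers a different set-up, a line of black holes on a two-centre base. A second interacting non-BPS system, the composite one, was found in [11] and developed in [12]. We do not treat it here.

The difficulty off the axis is that the source for the rotation is itself the solution of a Poisson equation. Its cubic terms are iterated integrals depending on the Taub–NUT centre, three other centres and the field point. Our results are the following.

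- In Sect. III we evaluate a tensor integral built from Fock's function [13]. A related, fully contracted four-point integral was recently evaluated for the post-Newtonian $N$-body problem [14]. We do not use that result, and we have not found our formula in the literature.
- In Sect. IV an inversion reduces the cubic terms to this tensor. This gives the general solution for **any number of centres at any positions**, and so solves the problem left open in [7].
- In Sect. V we obtain the non-collinear bubble equations and horizon areas. We also prove global causality in an open range of parameters. In [7] only necessary conditions were derived.
- In Sect. VI we compute the mass and angular momentum, and compare with the known two-centre solution.

## II. Basics of the $st^2$ Model

We treat the $st^2$ model as the truncation of the $stu$ model in which all quantities labelled $2$ and $3$ are equal. It is convenient to keep three labels. A repeated index $I$ is summed, and a formula written for $I=1$ also stands for its cyclic permutations.

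We take the following result from [5–7]. Let $V$ and $K_I$ be harmonic on a domain of $\mathbb R^3$, and suppose that

$$\Delta Z_1=V\,\Delta(K_2K_3),\qquad dM+*\,d\omega=VZ_I\,dK_I. \tag{2.1}$$

Then, wherever $V$, $Z_I$ and $e^{-4U}$ are positive, the supergravity equations are solved by

$$ds^2=-e^{2U}(dt+\omega)^2+e^{-2U}d\vec x^{\,2},\qquad e^{-4U}=VZ_1Z_2Z_3-M^2,\qquad z^1=K_1-\frac{M+ie^{-2U}}{VZ_1}. \tag{2.2}$$

The gauge fields are those of the ansatz (1)–(2) of [7], with $\mu=M/V$. In the $st^2$ model $s=z^1$ and $t=z^2=z^3$.

Put the non-BPS centre at $x_0=0$ and choose any distinct points $x_1,\dots,x_N\ne0$. Write $r=r_0=|x|$, $r_b=|x-x_b|$, $a_b=|x_b|$ and $R_{bc}=|x_b-x_c|$. The harmonic data are those of [7], without the alignment:

$$V=h+\frac qr,\qquad K_I=\sum_{b=1}^N\frac{k_{Ib}}{r_b},\qquad L_I=l_I+\sum_{b=0}^N\frac{Q_{Ib}}{r_b}. \tag{2.3}$$

For $N=0$ one may take $Z_I=L_I$ and $M=m$ constant. Then $-1/z^1=(m-ie^{-2U})/(L_2L_3)$. Up to constant rescalings this is the D0–D4 seed flow of [1], from which the other non-BPS $Z\neq0$ flows follow by $U$-duality.

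## III. The Tetrahedron Identity

Let $y_1,y_2,y_3\in\mathbb R^3$ be points, not all equal, and let $y_0=y$ be the field point. Put

$$d_{ij}=|y_i-y_j|,\qquad \kappa_a=\frac1{d_{0a}},\qquad n_a=\nabla d_{0a},\qquad g_{ab}=\ln(d_{0a}+d_{0b}+d_{ab}).$$

Fock's identity [13] is $\Delta g_{ab}=\kappa_a\kappa_b$. Define the symmetric traceless tensor $X$ as the Newtonian potential solving

$$\Delta X=\sum_{\rm cyc}\kappa_3\,\nabla\nabla g_{12}-\kappa_1\kappa_2\kappa_3\,\mathbb 1. \tag{3.1}$$

The source is bounded by a constant times $\kappa_1\kappa_2\kappa_3$. So the integral converges, and away from the $y_a$ the tensor $X$ and its derivatives depend continuously on the $y_a$.

For an edge $ij$ of the tetrahedron $0123$, let $k,l$ be the other two vertices. Let $\xi\neq0$ be a complex null vector orthogonal to that edge, and set

$$T_{ij}=\mathrm{Re}\,\frac{\xi\otimes\xi}{[\xi\cdot(y_k-y_i)]\,[\xi\cdot(y_l-y_i)]},\qquad C_{ij}=\frac{(d_{ik}-d_{jk})(d_{il}-d_{jl})}{d_{ij}}-d_{kl}. \tag{3.2}$$

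The two possible null directions are complex conjugate, so $T_{ij}$ does not depend on the choice of $\xi$.

**Theorem 1.** *If no three of the four points are collinear, then*

$$X=\frac14\sum_{i<j}C_{ij}\,T_{ij}. \tag{3.3}$$

*Moreover,*

$$\nabla\cdot X=\frac12\sum_{\rm cyc}\kappa_3\,(\nabla g_{12}-w_3),\qquad w_a=\nabla_{y_a}\ln(d_{12}+d_{23}+d_{31}). \tag{3.4}$$

For degenerate configurations, continuity shows that $X$ is the limit of (3.3). This limit is the constant term of a Laurent expansion in a small displacement, so it is again algebraic. When $y_1=y_2$, Eq. (3.4) holds with $w_1=w_2=-w_3/2$.

To prove the theorem, call the right side of (3.3) $\hat X$ and take $y_1,y_2,y_3$ non-collinear.

### A. The Poisson equation

For a constant null vector $\xi$, put $\eta=\xi\cdot(y-y_1)$. Holomorphic functions of $\eta$ are harmonic, and

$$\Delta\frac{d_{0j}}{\eta}=\frac{2\kappa_j\,\xi\cdot(y_j-y_1)}{\eta^2}. \tag{3.5}$$

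First take $\xi$ orthogonal to the edge $12$. Then $T_{12}$, $d_{01}T_{12}$ and $d_{02}T_{12}$ are harmonic, and

$$\Delta(d_{03}T_{12})=-2\kappa_3\nabla\nabla\ln\rho_{12}, \tag{3.6}$$

where $\rho_{12}$ is the distance from $y$ to the line $12$.

For the edge $01$ we use Whittaker's representation of harmonic functions [15]. Take $\xi(\lambda)=(1-\lambda^2,\,-i(1+\lambda^2),\,2\lambda)$. The roots of $\eta(\lambda)$ give the null directions orthogonal to this edge, and $\partial_\lambda\eta=\pm2d_{01}$ there. Integrating around the root $\lambda_*$ with the plus sign,

$$\kappa_1F(\lambda_*)=\frac1{2\pi i}\oint\frac{2F(\lambda)\,d\lambda}{\eta}.$$

Hence $\kappa_1T_{01}$ is harmonic, and so is its Kelvin transform $T_{01}$. Apply (3.5) under the integral and use $\xi/\eta^2=-\nabla(1/\eta)$. This gives

$$\Delta(d_{03}\,\kappa_1T_{01})=-2\kappa_3\nabla P_{12},\qquad P_{12}=\kappa_1\,\mathrm{Re}\,\frac{\xi}{\xi\cdot(y_2-y_1)}\quad(\xi\perp n_1). \tag{3.7}$$

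Here $\mathrm{Re}[\xi/(\xi\cdot e)]=e^\perp/|e^\perp|^2$, where $e^\perp$ is the part of $e$ orthogonal to $n_1$.

Let $\vartheta_0,\vartheta_1,\vartheta_2$ be the angles of the triangle $012$. Differentiating their cosines gives

$$\nabla\ln\cot\tfrac{\vartheta_1}2=d_{12}P_{12},\qquad \nabla\ln\cot\tfrac{\vartheta_2}2=d_{12}P_{21},\qquad \nabla\ln\cot\tfrac{\vartheta_0}2=-d_{02}P_{12}-d_{01}P_{21}.$$

The squared perimeter of the triangle equals $2d_{12}\rho_{12}\prod_i\cot(\vartheta_i/2)$. Therefore

$$2\nabla g_{12}=\nabla\ln\rho_{12}+(d_{12}-d_{02})P_{12}+(d_{12}-d_{01})P_{21}. \tag{3.8}$$

Equations (3.6) and (3.7) and the product rule give

$$2\Delta\hat X=\sum_{\rm cyc}\Big[\kappa_3\nabla\nabla\ln\rho_{12}+\kappa_3(d_{12}-d_{02})\nabla P_{12}+\kappa_2(d_{13}-d_{03})\nabla P_{13}+(n_2\cdot n_3)\kappa_1T_{01}\Big].$$

Compare this with the gradient of (3.8), and note that $\xi\cdot(y_j-y_1)=-d_{0j}\,\xi\cdot n_j$ when $\xi\perp n_1$. We obtain

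$$\Delta\hat X-\sum_{\rm cyc}\kappa_3\nabla\nabla g_{12}=\tfrac12\kappa_1\kappa_2\kappa_3\,(E_1+E_2+E_3),$$

where $E_1$ is the symmetric part of

$$\mathrm{Re}\left[\frac{(n_2\cdot n_3)\,\xi\otimes\xi}{(\xi\cdot n_2)(\xi\cdot n_3)}-\frac{n_2\otimes\xi}{\xi\cdot n_2}-\frac{n_3\otimes\xi}{\xi\cdot n_3}\right],\qquad \xi\perp n_1 .$$

It remains to show that $\sum_aE_a=-2\cdot\mathbb 1$. By continuity we may assume that the $n_a$ form a basis. Put $\gamma_{ab}=n_a\cdot n_b$ and

$$\tau_a^{bc}=\mathrm{Re}\,\frac{\xi\cdot n_b}{\xi\cdot n_c}\bigg|_{\xi\perp n_a}=\frac{\gamma_{bc}-\gamma_{ab}\gamma_{ac}}{1-\gamma_{ac}^2}.$$

Then

$$E_1(n_1,n_1)=0,\qquad E_1(n_2,n_2)=-1,$$
$$2E_1(n_2,n_3)=-\tau_1^{23}-\tau_1^{32},\qquad 2E_1(n_1,n_2)=-\gamma_{12}-\gamma_{13}\tau_1^{23}.$$

The diagonal entries of $\sum_aE_a$ are thus $-2$. Since

$$\tau_1^{32}+\gamma_{12}\tau_2^{31}=\tau_1^{23}+\gamma_{13}\tau_3^{21}=\gamma_{23},$$

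the $(2,3)$ entry is $-2\gamma_{23}$, and likewise for the others. So $\hat X$ satisfies (3.1) away from the three lines joining the $y_a$.

### B. Removal of the singularities

**The lines.** The expression $\hat X$ is symmetric in all four points. Suppose that $i,j,k$ become collinear in this order, and let $l$ be the fourth vertex. Put $A=d_{ij}$ and $B=d_{jk}$.

If $j$ is displaced by $\zeta$ from the line $ik$, then $k$ is displaced by $-\zeta d_{ik}/A$ from the line $ij$, and $i$ by $-\zeta d_{ik}/B$ from the line $jk$. Hence

$$T_{ij}=-\frac A{A+B}T_{ik}+O(1),\qquad T_{jk}=-\frac B{A+B}T_{ik}+O(1),\qquad T_{ik}=O(1/|\zeta|).$$

At $\zeta=0$ the coefficients are

$$C_{ij}=d_{il}-d_{jl}-d_{kl},\qquad C_{jk}=d_{kl}-d_{jl}-d_{il},\qquad C_{ik}=\frac{A-B}{A+B}(d_{il}-d_{kl})-d_{jl}.$$

They satisfy $(A+B)C_{ik}=AC_{ij}+BC_{jk}$, so the poles cancel. Thus the harmonic tensor $\hat X-X$ is bounded near each line, away from the $y_a$, and it extends across the line.

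**The points.** As $y\to y_1$ we have $C_{02}=C_{12}+O(d_{01})$ and $T_{02}=-T_{12}+O(d_{01}/\rho_{12})$. The same holds with $2$ replaced by $3$, and $C_{01}$ is bounded. Therefore

$$|\hat X|\le{\rm const}\cdot\Big(1+\frac{d_{01}}{\rho_{12}}+\frac{d_{01}}{\rho_{13}}\Big).$$

The mean of the right side over small spheres about $y_1$ is bounded. So $\hat X-X$ extends across $y_1$, and similarly across $y_2$ and $y_3$.

**Infinity.** The mean of $|\hat X|$ over large spheres is $O(|y|)$, so $\hat X-X$ is affine in $y$. Now

$$X=-\frac1{4\pi}\int d^3y'\,\Big[\sum_{\rm cyc}\Delta g_{03}\,\nabla\nabla g_{12}-\mathbb 1\prod_{i=0}^3|y'-y_i|^{-1}\Big],$$

where the $g_{ij}$ are evaluated at $y'$. Two integrations by parts give $\int\Delta g_{03}\nabla\nabla g_{12}=\int\Delta g_{12}\nabla\nabla g_{03}$. These are allowed because $g_{ij}\in H^2_{\rm loc}$, and the boundary terms vanish.

Hence $X$ is also symmetric in the four points. The difference $\hat X-X$ is then affine in each point separately, so it is a polynomial. It is also homogeneous of degree $-1$, and therefore vanishes. This proves (3.3).

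### C. Divergence and asymptotics

The vector $\nabla g_{12}-w_3$ vanishes at $y_3$. So, in the sense of distributions,

$$\Delta\big[\kappa_3(\nabla g_{12}-w_3)\big]=2(\nabla\kappa_3\cdot\nabla)\nabla g_{12}+\kappa_3\nabla(\kappa_1\kappa_2).$$

Half the cyclic sum of the right side is the divergence of the source in (3.1). Both sides of (3.4) decay at infinity, so they are equal. ∎

At large $|y|$ the source of (3.1) is $(2\cdot\mathbb 1-6\hat y\hat y)/|y|^3+O(|y|^{-4})$. The leading term has zero angular mean, so for some constant tensor $X_\infty$,

$$X=\frac{\hat y\hat y-\frac13\mathbb 1+X_\infty}{|y|}+O\Big(\frac{\ln|y|}{|y|^2}\Big). \tag{3.9}$$

As an example, take $y$ on the axis of a unit equilateral triangle, at distance $d$ from its vertices. Then (3.3) gives the axial component $(d-1)/[d(2d+1)]$. It vanishes for the regular tetrahedron, as symmetry requires.

## IV. The Most General Non-Collinear Flow

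### A. The solution

We invert about the non-BPS centre:

$$y=\frac x{r^2},\qquad \varrho=|y|=\frac1r,\qquad y_b=\frac{x_b}{a_b^2},\qquad \frac1{r_b}=\frac{\varrho\,\kappa_b}{a_b}.$$

In this section $\nabla$ and $\Delta$ act on $y$, and centre labels run from $1$ to $N$. Put $\hat k_{Ib}=k_{Ib}/a_b$ and $\hat Q_{Ib}=Q_{Ib}/a_b$. Then $K_I=\varrho\varphi_I$, with $\varphi_I=\sum_b\hat k_{Ib}\kappa_b$. Define

$$f_1=Q_{10}+\sum_b\hat Q_{1b}\kappa_b+q\sum_{b,c}\hat k_{2b}\hat k_{3c}\,(1-2y\cdot\nabla g_{bc}). \tag{4.1}$$

To each pair of centres attach a vector and a function:

$$v_{cd}=\nabla_{y_c}g_{cd},\quad H_{cd}=\frac{\kappa_d-\kappa_c}{2d_{cd}}\quad(c\ne d);\qquad v_{dd}=-\tfrac12\kappa_dn_d,\quad H_{dd}=0.$$

For a triple of labels that are not all equal, take $X$ and $w$ from Theorem 1 for the points $y_b,y_c,y_d$, and set

$$v_{bcd}=2Xy+\sum_{\rm cyc}\frac{w_d}{\kappa_d},\qquad H_{bcd}=\sum_{\rm cyc}\big(\tfrac12-y_d\cdot w_d\big)\kappa_d.$$

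For three equal labels, set

$$v_{bbb}=n_b+\kappa_b\,(2n_bn_b-\mathbb 1)\,y_b,\qquad H_{bbb}=\tfrac12\kappa_b.$$

Now form the sums

$$v=\sum_{c,d}\hat Q_{Ic}\hat k_{Id}\,v_{cd}+q\sum_{b,c,d}\hat k_{1b}\hat k_{2c}\hat k_{3d}\,v_{bcd},$$

$$H=\tfrac12Q_{I0}\varphi_I+\sum_{c,d}\hat Q_{Ic}\hat k_{Id}H_{cd}+q\sum_{b,c,d}\hat k_{1b}\hat k_{2c}\hat k_{3d}H_{bcd}\;\equiv\;\sum_b\chi_b\kappa_b.$$

The last equality defines constants $\chi_b$. Finally, put

$$\tilde v=v-2\sum_b\chi_bn_b,\qquad \beta_b=q\,l_Ik_{Ib}+2h\,a_b\chi_b.$$

**Theorem 2.** *For any positions of the centres, any constant $m$ and any vector $\alpha$, the system (2.1) is solved by*

$$Z_1=VK_2K_3+l_1+\varrho f_1, \tag{4.2}$$

$$\begin{aligned}M={}&m+\frac{\alpha\cdot x}{r^3}+h\,l_IK_I+V^2K_1K_2K_3+\tfrac12V\varrho f_IK_I\\&+(q\varrho-h)\varrho^2H+q\varrho\,y\cdot\tilde v+\sum_b\beta_b\,\frac{a_b+r-r_b}{2a_b\,r\,r_b},\end{aligned} \tag{4.3}$$

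$$\omega=\frac{(\alpha\times x)\cdot dx}{r^3}+V^2\Big(\nabla\times\frac{\tilde v}V\Big)\cdot dy+\sum_b\beta_b\,\frac{(x_b\times x)\cdot dx}{a_b\,r\,r_b\,(a_b+r+r_b)}. \tag{4.4}$$

*These fields are algebraic and are smooth away from the centres. In particular, $\omega$ has no Dirac–Misner strings.*

*Conversely, take any solution with the same $V$ and $K_I$ that is smooth away from the centres and satisfies:*

1. *$Z_I$ and $M$ are bounded at infinity;*
2. *$Z_1-VK_2K_3$ and its cyclic images have at most simple poles;*
3. *$M=O(r^{-2})$ at the origin, and $\mathcal R\equiv M-\frac12V(Z_IK_I-VK_1K_2K_3)=O(1/r_b)$ at each $x_b$.*

*Then it has the form (4.2)–(4.4), up to an exact term in $\omega$.*

The condition on $\mathcal R$ excludes a dipole at $x_b$. By (5.5) below, such a dipole would make $e^{-4U}$ change sign near $x_b$ when $k_{1b}k_{2b}k_{3b}\neq0$. This was observed on the axis in [7].

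### B. The warp factors

The Kelvin transformation gives $\Delta_x(\varrho f)=\varrho^5\Delta f$. Also $\Delta(y\cdot\nabla g_{bc})=(y\cdot\nabla+2)\kappa_b\kappa_c$. Hence

$$\Delta_x(\varrho f_1)=-2q\varrho^5(y\cdot\nabla+2)\,\varphi_2\varphi_3=-2\nabla_xV\cdot\nabla_x(K_2K_3).$$

This is the first equation of (2.1). In the original coordinates,

$$Z_1=L_1+VK_2K_3+q\sum_{b,c}k_{2b}k_{3c}Y_{bc},\qquad Y_{bc}=\frac{2\,\partial_r\ln(a_cr_b+a_br_c+R_{bc}\,r)-1/r}{a_ba_c}. \tag{4.5}$$

At the origin, $Z_I-L_I$ is bounded.

### C. The rotation

**The vector $v$.** The building blocks satisfy

$$\Delta v_{cd}=-\kappa_d\nabla\kappa_c,\qquad \nabla\cdot v_{cd}=-\tfrac12\kappa_c\kappa_d+H_{cd},$$

$$\Delta v_{bcd}=2\sum_{\rm cyc}\kappa_d\nabla(y\cdot\nabla g_{bc})-2\kappa_b\kappa_c\kappa_d\,y,$$

$$\nabla\cdot v_{bcd}=-\tfrac12\sum_{\rm cyc}\kappa_d\,(1-2y\cdot\nabla g_{bc})+H_{bcd}.$$

The first line follows from Fock's identity at each vertex of the triangle. One uses translation invariance in the form $2\nabla\cdot\nabla_{y_c}g_{cd}=(\Delta_{y_d}-\Delta_{y_c}-\Delta)g_{cd}$.

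The other two lines follow from (3.1) and (3.4), together with $\Delta(Xy)=(\Delta X)y+2\nabla\cdot X$ and $\mathrm{tr}\,X=0$. For $v_{dd}$ and $v_{bbb}$ the equations are checked by direct differentiation. Summing,

$$\Delta v=-\varphi_I\nabla f_I-2q\varphi_1\varphi_2\varphi_3\,y,\qquad \nabla\cdot v=-\tfrac12f_I\varphi_I+H. \tag{4.6}$$

**An identity for the inversion.** For any vector field $u(y)$, define

$$\mathcal L[u]=\big[-V\varrho^2\,\nabla\times\nabla\times u+q\varrho\,(\nabla\cdot u)\,y\big]\cdot dy.$$

We claim that

$$d(q\varrho\,y\cdot u)+*\,d\Big[V^2\Big(\nabla\times\frac uV\Big)\cdot dy\Big]=\mathcal L[u]. \tag{4.7}$$

The inversion reverses orientation, so $*\,d(A\cdot dy)=-\varrho^2(\nabla\times A)\cdot dy$. In (4.7) we have $A=V\nabla\times u-q\,\hat y\times u$. The claim then follows from the vector identity

$$\hat y\times(\nabla\times u)-\nabla\times(\hat y\times u)=\varrho^{-2}\nabla(\varrho\,y\cdot u)-\hat y\,\nabla\cdot u .$$

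**The source.** Insert (4.2) into $VZ_IdK_I$ and remove an exact form:

$$\begin{aligned}VZ_IdK_I={}&Vl_IdK_I+d\big(V^2K_1K_2K_3+\tfrac12V\varrho f_IK_I\big)\\&+\Big\{V\varrho^2\Big[\tfrac12(f_I\nabla\varphi_I-\varphi_I\nabla f_I)-2q\varphi_1\varphi_2\varphi_3\,y\Big]-\tfrac12q\varrho f_I\varphi_I\,y\Big\}\cdot dy .\end{aligned}$$

By (4.6), the second line equals $\mathcal L[v]+V\varrho^2dH-q\varrho H\,y\cdot dy$. Since $\mathcal L[n_b]=2q\varrho\kappa_b\,y\cdot dy$, this can be written as

$$\mathcal L[\tilde v]+d\big[(q\varrho-h)\varrho^2H\big]+2h\sum_ba_b\chi_b\,\frac1r\,d\frac1{r_b}.$$

Equation (4.7) accounts for $\mathcal L[\tilde v]$. After the exact term $d(h\,l_IK_I)$ is also removed, the only source left is $\sum_b\beta_b\,r^{-1}d(1/r_b)$.

The vector $u_b=-\nabla_{x_b}\ln(a_b+r+r_b)$ obeys $\Delta_xu_b=r^{-1}\nabla_x(1/r_b)$. So $M=\nabla_x\cdot u_b$ and $\omega=-(\nabla_x\times u_b)\cdot dx$ solve the equation with this source. These are the last terms of (4.3) and (4.4). The terms in $m$ and $\alpha$ solve the homogeneous equation.

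### D. Boundary behaviour and uniqueness

Near $y_b$, the vectors $v_{bb}$ and $v_{bbb}$ are $O(\kappa_b)$. All other building blocks are at most logarithmic, with gradient $O(\kappa_b)$; for those containing $X$ this follows from the bound on the source of (3.1). Hence $\mathcal R=O(1/r_b)$.

Next let $\varrho\to\infty$. By (3.9) and $\sum w=0$, the leading term of $v_{bcd}$ is odd and homogeneous of degree zero. Its Laplacian is $-2\hat y/\varrho^2$, so it equals $\hat y$. Thus $\tilde v$ is a constant multiple of $\hat y$ up to $O(\ln\varrho/\varrho)$. The corresponding derivative bounds follow from interior elliptic estimates.

The radial field $\hat y$ does not contribute to (4.4). Using this, and then integrating (2.1) radially, we find as $r\to0$

$$\omega=\frac{(\alpha\times x)\cdot dx}{r^3}+O\Big(\frac{|\ln r|}r\Big),\qquad M=\frac{\alpha\cdot x}{r^3}+O\Big(\frac{|\ln r|}r\Big). \tag{4.8}$$

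Spatial infinity is the regular point $y=0$. There $\omega=O(r^{-2})$ and $M=m+h\,l_IK_I+O(r^{-2})$.

For the converse, the $Z_I$ of two solutions differ by harmonic functions of the form $L_I$. Once these agree, the two functions $M$ differ by a harmonic function. Its flux vanishes at every centre, because both one-forms $\omega$ are globally defined. Conditions 1 and 3 then leave only $m+\alpha\cdot x/r^3$. ∎

## V. Horizons, Bubble Equations and Causality

### A. The horizons

The sphere of small radius $r_b$ about a centre has area element $r_b^2\,(e^{-4U}-|\omega|^2)^{1/2}d\Omega$ at leading order. Here $|\omega|$ is the Euclidean norm. We write the limiting area as $4\pi S_b$. At the origin, (4.8) gives

$$S_0^2=qQ_{10}Q_{20}Q_{30}-|\alpha|^2.$$

Now fix $b\ge1$. In this section derivatives are taken in $x$. Put

$$k_I=k_{Ib},\quad p=k_1k_2k_3,\quad V_b=V(x_b),\quad G=\nabla V(x_b),\quad \nu=\frac{x-x_b}{r_b},\quad \sigma=G\cdot\nu.$$

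Shifting $K_I$ by a constant does not affect (2.1). We therefore use

$$\tilde K_I=K_I-e_I=\frac{k_I}{r_b}+O(r_b),\qquad e_I=\sum_{c\ne b}\frac{k_{Ic}}{R_{bc}}.$$

Set $\tilde P=\tilde K_1\tilde K_2\tilde K_3$ and $Y_1=Z_1-V\tilde K_2\tilde K_3$. Redefine $\mathcal R$ with $\tilde K_I$ in place of $K_I$; it is still $O(1/r_b)$.

Expanding (4.5),

$$Y_1=\frac{\tilde Q_1-2k_2k_3\sigma}{r_b}+Y_1^{(0)}(\nu)+O(r_b),\qquad \tilde Q_1=Q_{1b}+V_b(e_2k_3+e_3k_2).$$

The angular mean of $Y_1^{(0)}$ is

$$\lambda_1=l_1+\sum_{c\ne b}\frac{Q_{1c}}{R_{bc}}+V_be_2e_3+q\sum_{c,d}k_{2c}k_{3d}\langle Y_{cd}\rangle, \tag{5.1}$$

where the first sum includes $c=0$. For $c,d\neq b$,

$$\langle Y_{cd}\rangle=Y_{cd}(x_b),\qquad \langle Y_{bd}\rangle=\langle Y_{db}\rangle=\frac{x_b\cdot(x_b-x_d)}{a_b^2a_dR_{bd}^2},\qquad \langle Y_{bb}\rangle=\frac1{3a_b^3}.$$

In these variables, the second equation of (2.1) and its divergence read

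$$*\,d\omega=-d\mathcal R-2V\tilde P\,dV+\tfrac12\big[VY_I\,d\tilde K_I-\tilde K_I\,d(VY_I)\big], \tag{5.2}$$

$$\Delta\mathcal R=-2|\nabla V|^2\tilde P-\tilde K_I\nabla V\cdot\nabla Y_I=\frac{\sigma\,\tilde Q_Ik_I+4p(|G|^2-3\sigma^2)}{r_b^3}+O(r_b^{-2}).$$

Therefore, for a constant $m_b$,

$$\mathcal R=\frac{m_b-\frac12\sigma\,\tilde Q_Ik_I-\frac23p\,(|G|^2-3\sigma^2)}{r_b}+O(|\ln r_b|). \tag{5.3}$$

The flux of (5.2) through a small sphere must vanish. In units of $4\pi$, its three terms contribute $m_b$, $-\frac23p|G|^2$ and $-\frac12V_bk_I\lambda_I+p|G|^2$. We obtain the **bubble equations**

$$m_b=\frac12V_b\,k_I\lambda_I-\frac{p\,q^2}{3a_b^4},\qquad b=1,\dots,N. \tag{5.4}$$

The solution of Theorem 2 satisfies them identically. If the local coefficients $m_b$ are prescribed instead, they are $N$ conditions on the positions of the centres.

To find the area, put

$$\Phi(A)=A_1A_2+A_2A_3+A_3A_1-\tfrac14(A_1+A_2+A_3)^2.$$

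Expanding the definition of $e^{-4U}$ gives the exact identity

$$e^{-4U}=V^2\Phi(Y_1\tilde K_1,Y_2\tilde K_2,Y_3\tilde K_3)+VY_1Y_2Y_3-2V^2\tilde P\mathcal R-V\mathcal R\,Y_I\tilde K_I-\mathcal R^2. \tag{5.5}$$

Inserting the expansions above and (5.4),

$$r_b^4e^{-4U}\to S_b^2+|j\times\nu|^2,\qquad j=-pV_bG,$$

$$S_b^2=V_b^2\Big[\Phi(\tilde Q_1k_1,\tilde Q_2k_2,\tilde Q_3k_3)-p\,V_b\,k_I\lambda_I+\frac{p^2q^2}{a_b^4}\Big]. \tag{5.6}$$

In (4.4), only $\nabla\times v_{bbb}=\kappa_b^2\,y_b\times n_b$ contributes at order $r_b^{-2}$. It gives

$$\omega=\frac{(j\times\nu)\cdot dx}{r_b^2}+O(1/r_b).$$

Hence $r_b^4(e^{-4U}-|\omega|^2)\to S_b^2$, and the area is $4\pi S_b$. If $S_b^2>0$ and the $k_I$ are positive, the scalars (2.2) have finite limits with non-zero imaginary parts.

### B. Absence of closed timelike curves

**Theorem 3.** *Fix any positions of the centres. Take positive $h,q,l_I,Q_{Ib},k_{Ib}$, and $m,\alpha$, such that*

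$$hl_1l_2l_3-m^2=1,\qquad |\alpha|^2<qQ_{10}Q_{20}Q_{30},\qquad \Phi(Q_{1b}k_{1b},Q_{2b}k_{2b},Q_{3b}k_{3b})>0\quad(b\ge1).$$

*Replace $k_{Ib}$ by $\epsilon k_{Ib}$. For all sufficiently small $\epsilon>0$, the solution is asymptotically flat and every $S_b^2$ is positive. Moreover, $Z_I>0$ and $e^{-4U}>|\omega|^2$ everywhere away from the centres.*

The last inequality says that $g^{tt}<0$. So the time coordinate increases along every causal curve, and no such curve is closed. In the $st^2$ model the condition on $\Phi$ is simply $Q_{1b}k_{1b}<4Q_{2b}k_{2b}$.

*Proof.* The fields $Z_I$, $M$ and $\omega$ are polynomials in $\epsilon$. Their coefficients obey the bounds of Sect. IV.

Consider first a small ball $r_b<\delta$, with $b\geq1$. There

$$\tilde K_I=\frac{\epsilon k_I}{r_b}+O(\epsilon r_b),\qquad Y_I=\frac{Q_{Ib}}{r_b}+O\Big(1+\frac{\epsilon^2}{r_b}\Big),$$

$$\mathcal R=O\Big(1+\frac\epsilon{r_b}\Big),\qquad |\omega|=O\Big(1+\frac\epsilon{r_b}+\frac{\epsilon^3}{r_b^2}\Big).$$

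By (5.5) there are constants $c,C>0$ such that

$$e^{-4U}-|\omega|^2\ge c\Big(\frac1{r_b^3}+\frac{\epsilon^2}{r_b^4}\Big)-C\Big(1+\frac\epsilon{r_b^3}+\frac{\epsilon^4}{r_b^4}\Big).$$

Choose $\delta$ small and then $\epsilon$ small. The right side is then positive and $S_b^2>0$. Also $\tilde K_I$ and $Y_I$ are positive, so $Z_I>0$.

Now consider the complement of these balls. At $\epsilon=0$ we have $Z_I=L_I$ and

$$M^2+|\omega|^2\le\Big(|m|+\frac{|\alpha|}{r^2}\Big)^2.$$

The arithmetic–geometric mean inequality gives

$$VL_1L_2L_3\ge\Big(\sqrt{hl_1l_2l_3}+\frac{\sqrt{qQ_{10}Q_{20}Q_{30}}}{r^2}\Big)^2.$$

So $M^2+|\omega|^2\le\theta\,VL_1L_2L_3$ for some $\theta<1$.

For $\epsilon>0$ we have $Z_I/L_I=1+O(\epsilon^2)$ uniformly on this region. By (4.8) and the behaviour at infinity, the corrections to $M$ and $\omega$ are uniformly $O(\epsilon)\sqrt{VL_1L_2L_3}$. The strict inequality therefore persists for small $\epsilon$. ∎

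## VI. Analysis of Particular Configurations

### A. The asymptotic region

Take $hl_1l_2l_3-m^2=1$ and $G_N=1$. The $1/r$ term of $e^{-4U}$ gives

$$4M_{ADM}=q\,l_1l_2l_3+h\sum_{\rm cyc}l_2l_3\,\mathcal Q_1-2hm\,l_I\sum_bk_{Ib},\qquad \mathcal Q_1=\sum_{b=0}^NQ_{1b}+q\sum_{b,c}\frac{k_{2b}k_{3c}}{a_ba_c}.$$

For $m=0$ the mass is a sum of one D6 term and three D2 terms. It thus has the additive form found in [1] for one centre.

Up to an exact form, $\omega\simeq2(\mathbf J\times x)\cdot dx/r^3$ at infinity. From (4.4),

$$2\mathbf J=\alpha+\frac12\sum_b\beta_b\frac{x_b}{a_b}+q\,\tilde v\big|_{y=0}. \tag{6.1}$$

Since $Xy$ vanishes at $y=0$, the tensor $X$ is not needed to evaluate (6.1).

### B. One D4–D2–D0 centre

Take $N=1$, $a=a_1$ and $Q_{I0}=0$, and let $\theta$ be the angle between $x$ and $x_1$. Equation (4.5) becomes

$$Z_1=L_1+\Big(h+\frac{qr}{a^2}\Big)\frac{k_2k_3}{r_1^2}.$$

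The part of (4.3) that is cubic in $k$ becomes

$$p\left[\frac1{r_1^3}\Big(h^2+hq\,\frac{a^2+3r^2}{2a^2r}+\frac{q^2r\cos\theta}{a^3}\Big)+\frac{hq}{2a^3}\Big(\frac1{r_1}-\frac1r\Big)\right].$$

These are the expressions of [6, 7], with the string-free pole coefficients of Eq. (49) of [6].

Equation (5.6) gives

$$S_1^2=V_1^2\Big[\Phi-pV_1\,l_Ik_I-\frac{hqp^2}{a^3}\Big],\qquad V_1=h+\frac qa,$$

which agrees with Eq. (59) of [6]. For $\alpha=0$, the vector (6.1) points along $x_1$ with component

$$\frac q2\,l_Ik_I+\frac{q\,Q_{I1}k_I}{2a}+\frac{qp}{2a^2}\Big(h+\frac{2q}a\Big).$$

This agrees with Eq. (75) of [6].

## VII. Conclusion

The non-BPS $Z\neq0$ flow of the $st^2$ model extends, in closed algebraic form, to any number of additional D4–D2–D0 centres at arbitrary positions. We end with remarks on the scope of this result.

- All the results hold for the $stu$ model. Theorem 2 also solves the linear system for an arbitrary cubic form $C_{IJK}$. One replaces $K_2K_3$ by $\frac12C_{IJK}K_JK_K$ and $K_1K_2K_3$ by $\frac16C_{IJK}K_IK_JK_K$, and does the same for the coefficients $k$. The proof uses only the symmetry of $C_{IJK}$.
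- The solution of Theorem 2 is exact for all parameters. Its global causality has been proved only for small D4 charges.
- We have shown that the horizon areas and the horizon values of the scalars are finite. We have not studied the differentiability of an extension through the horizons.
- Our method uses an inversion about the single pole of $V$. A closed form for a base with several Taub–NUT centres remains open.
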